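\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}_P}
\newcommand{\mI}{\mathcal{I}_n}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Locality-of-Reference Optimality by a Charging Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short jump in memory is cheaper than a long one, but how much cheaper depends on the machine. The main theorem of Afshani, Iacono, Jayapaul, Karsin and Sitchinava says that an algorithm designer need not know. For $B$-stable problems, a cache-oblivious algorithm is optimal for every one-block cache if and only if it is optimal for every non-negative, non-decreasing, concave cost of jump length. We prove this by cutting jumps into unit steps and matching two sorted lists. No decomposition of concave functions is needed. Cache misses are averaged over block alignments, as they are inside the original proof. This is necessary: we show that the printed statement, which fixes the alignment, is false. We also give a counterexample to the original extension to larger caches, and prove a substitute.
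\end{abstract}

\section{Introduction}

The running time of a program depends on where its memory accesses fall as well as on how many there are. Cache-oblivious algorithms~\cite{FLPR} deal with one source of this dependence, the transfer of data in blocks, by performing well for every block size $B$ without knowing it. Address translation, prefetching and disk seeks also favor nearby accesses, each according to its own rule.

\para{From blocks to locality functions.}
Afshani, Iacono, Jayapaul, Karsin and Sitchinava~\cite{AIJKS} model such a rule by a concave \emph{locality function} $\ell$, and charge $\ell(d)$ for a jump of length $d$. This is their \emph{locality of reference (LoR)} model. The theorem they call their main result~\cite[\S3.1]{AIJKS} equates optimality for all block sizes with optimality for all locality functions, under a condition on the problem called $B$-stability.

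Their proof rests on a representation lemma. On a finite range, $\ell$ is written as a non-negative combination of the functions $\min(1,d/B)$. The coefficients are scaled second differences of $\ell$, with special values at both ends of the range, and the identity is verified by a long telescoping calculation. The combination is then carried through a chain of inequalities between sums and maxima.

\subsection{Our results.}

We replace this with a direct charging argument. Cut each jump into unit steps, and give its $k$-th step \emph{rank} $k$. A cache with block size $B$ counts the steps of rank at most $B$. A locality function prices each step by its rank, with higher ranks cheaper. If we sort the steps of two executions by rank, each step of the one with fewer misses can be charged to a step of the other that costs at least as much.

This proves both directions of the theorem, for all locality functions, with a constant independent of the function (Theorem~\ref{t:main}). The charging does not depend on $\ell$, and each charge is justified by a single block size. The whole proof is in Section~\ref{s:memoryless} and uses no outside result.

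Two qualifications are needed, both because of errors in~\cite{AIJKS}.
\begin{itemize}
\item The theorem is stated there for a fixed block alignment and argued for a random one. The lemma connecting the two is false, and with a fixed alignment both directions of the theorem fail. We prove the theorem for a random alignment. Section~\ref{s:smooth} records this and two conventions implicit in the original proof, and Appendix~\ref{s:need} shows that none of the three can simply be dropped.
\item The extension to larger caches in~\cite[\S4.3]{AIJKS} is false for either kind of alignment (Theorem~\ref{t:false}). We prove an extension for a different model of memory instead (Theorem~\ref{t:memory}).
\end{itemize}

\subsection{Example: two executions with two jumps each.}

Suppose one execution makes jumps of lengths $1$ and $4$, and another makes jumps of lengths $2$ and $3$. Their sorted ranks are
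\[
1,1,2,3,4 \qquad\text{and}\qquad 1,1,2,2,3 .
\]
For every $B$, the first list has no more entries in $\{1,\dots,B\}$ than the second, so the first execution has no more expected misses. Equivalently, the first list is entrywise at least the second. Its steps are therefore entrywise no more expensive, and $\ell(1)+\ell(4)\le\ell(2)+\ell(3)$ for every locality function.

\subsection{Related work.}

The model, the notion of $B$-stability, the theorem and the argument for its easy direction are from~\cite{AIJKS}, which contains the only earlier proof we know. The miss probability $\min(1,d/B)$ under a random alignment appears earlier in work on data layouts by Yoon and Lindstrom~\cite{YL} and by Lindstrom and Rajan~\cite{LR}.

As an inequality between numbers, Lemma~\ref{l:charge} is a form of the classical majorization inequality of Hardy, Littlewood, P\'olya and Karamata; see~\cite{MOA}. Matching sorted lists is the standard coupling for stochastic dominance. Optimality is also transferred to a family of cost functions in the hierarchical memory model~\cite{AACS} and for network-oblivious algorithms, where summation by parts is used~\cite[Lemma~2]{BPPSS}. What we add is the reading of both costs in terms of the same ranked steps, after which the matching is all that remains to be done.

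\section{Preliminaries}

\subsection{Models of computation}

Let $\mI$ be the set of size-$n$ instances of a problem $P$, and let $\mA$ be the class of algorithms for $P$. On instance $I$, algorithm $A$ visits a sequence of addresses $E(A,I)=(e_0,e_1,\dots,e_T)$, where $e_0$ is the starting address. Algorithms are \emph{cache-oblivious}: this sequence does not depend on the machine's parameters. A \emph{jump} is a pair $(e_{i-1},e_i)$, and its \emph{length} is $d_i=|e_i-e_{i-1}|$.

In the \emph{memoryless cache model}, the cache holds only the block last accessed. For an integer block size $B\ge1$ and a shift $s$, address $e$ lies in block $\lfloor (e+s)/B\rfloor$. A jump \emph{misses} if its ends lie in different blocks. Let
\[
Q_B(E)=\text{the expected number of misses of $E$, for $s$ uniform in $\{0,\dots,B-1\}$.}
\]

Let $\mL$ be the set of non-negative, non-decreasing, concave functions on $\{0,1,2,\dots\}$. Staying at the same address is free, so we reset $\ell(0)$ to $0$, which keeps $\ell$ in $\mL$. The \emph{LoR cost} is
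\[
Q_\ell(E)=\sum_{i=1}^T\ell(d_i).
\]
For $x=B$ or $x=\ell$, the worst-case cost is $W_x(A,n)=\max_{I\in\mI}Q_x(E(A,I))$.

\begin{definition}\label{d:opt}
An algorithm $A\in\mA$ is \emph{CO-optimal} if
\[
\exists_{c>0,\,n_0}\ \forall_{n>n_0}\ \forall_{B\ge1}\ \forall_{A'\in\mA}\quad W_B(A,n)\le c\,W_B(A',n).
\]
It is \emph{LoR-optimal} if the same holds with $\ell\in\mL$ in place of $B\ge1$.
\end{definition}

\subsection{$B$-stable problems}\label{s:stable}

Stability asks that each algorithm have one instance that is hard for all block sizes at once.

\begin{definition}\label{d:stable}
The problem $P$ is \emph{$B$-stable} if
\[
\exists_{c>0,\,n_0}\ \forall_{n>n_0}\ \forall_{A'\in\mA}\ \exists_{I_w\in\mI}\ \forall_{B\ge1}\quad
\min_{A''\in\mA}W_B(A'',n)\le c\,Q_B(E(A',I_w)).
\]
\end{definition}

For example, consider computing the \emph{parity} of $n$ bits stored at addresses $1,\dots,n$, starting from address $0$. Every correct algorithm reads every bit on every instance, so it visits every block that meets $\{0,\dots,n\}$. The \emph{scan} $0,1,\dots,n$ visits only these blocks and never returns to one. Thus no algorithm has fewer misses than the scan, on any instance, for any block size, shift or cache size. In all these models the scan is optimal and parity is $B$-stable, with $c=1$.

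\subsection{$B$-smoothed analysis}\label{s:smooth}

Our $Q_B$ is the \emph{$B$-smoothed} cost of~\cite[\S2.3]{AIJKS}. That paper states its definitions for the shift $s=0$, and its proof passes to $Q_B$ by a lemma asserting that the two costs agree within a factor of two. However, a sequence alternating between $B-1$ and $B$ pays $1$ per jump for $s=0$ and only $1/B$ on average. We therefore use $Q_B$ throughout. For any class of algorithms on which the two costs do agree within a constant factor, Definitions~\ref{d:opt} and~\ref{d:stable} mean the same for both, so Theorem~\ref{t:main} also holds for $s=0$.

The original proof also uses our other two conventions. Its combinations of the functions $\min(1,d/B)$ vanish at $d=0$. And although its definition of stability lets $c$ and $n_0$ depend on the algorithm, the lemma following that definition takes them to be uniform, as we do. The two forms of stability are equivalent when an algorithm may be chosen separately for each input size (Appendix~\ref{s:need}).

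\section{Memoryless algorithms}\label{s:memoryless}

View a jump of length $d$ as a walk of $d$ unit \emph{steps} from its source to its target, and give these steps the \emph{ranks} $1,\dots,d$ in order. For $\ell\in\mL$, the \emph{price} of a step of rank $k$ is $\ell(k)-\ell(k-1)$. Prices are non-negative because $\ell$ is non-decreasing, and they do not increase with rank because $\ell$ is concave.

\subsection{Main result.}

The order of the jumps plays no role, so the two lemmas apply to any finite multisets of jumps.

\begin{lemma}\label{l:steps}
$Q_\ell(E)$ is the total price of the steps of $E$, and $B\cdot Q_B(E)$ is the number of steps of $E$ of rank at most $B$.
\end{lemma}

\begin{proof}
The prices along a jump of length $d$ add up to $\ell(d)$. For the second claim, block boundaries are $B$ apart. So a jump that misses crosses exactly one boundary with its steps of rank at most $B$, and any other jump crosses none. Each step crosses a boundary with probability $1/B$.
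\end{proof}

\begin{lemma}\label{l:charge}
Let $c$ be a positive integer. If $Q_B(E)\le c\,Q_B(F)$ for every $B\ge1$, then $Q_\ell(E)\le c\,Q_\ell(F)$ for every $\ell\in\mL$.
\end{lemma}

\begin{proof}
Sort the steps of $E$, and those of $F$, by non-decreasing rank. Consider the $j$-th step of $E$, and take $B$ to be its rank. Then $E$ has at least $j$ steps of rank at most $B$, so by Lemma~\ref{l:steps}, $F$ has at least $\lceil j/c\rceil$ such steps. Hence the $\lceil j/c\rceil$-th step of $F$ exists and has rank at most $B$. Charge the $j$-th step of $E$ to it.

Every step of $E$ is charged to a step whose price is at least its own, and every step of $F$ is charged at most $c$ times.
\end{proof}

\begin{theorem}\label{t:main}
A cache-oblivious algorithm $A$ for a $B$-stable problem $P$ is LoR-optimal with respect to $\mL$ if and only if it is CO-optimal in the memoryless cache model.
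\end{theorem}

\begin{proof}
The function $\ell_B(d)=\min(1,d/B)$ is in $\mL$. It prices the ranks up to $B$ at $1/B$ and the others at $0$, so $Q_{\ell_B}=Q_B$ by Lemma~\ref{l:steps}. Thus LoR-optimality implies CO-optimality.

Conversely, let $A$ be CO-optimal with constant $c_1$, let $P$ be $B$-stable with constant $c_2$, and put $c=\lceil c_1c_2\rceil$. Take $n$ above both thresholds, any $A'\in\mA$, and the instance $I_w$ that stability gives for $A'$. For every $I\in\mI$ and every $B$,
\[
Q_B(E(A,I))\le c_1\min_{A''\in\mA}W_B(A'',n)\le c\,Q_B(E(A',I_w)).
\]
By Lemma~\ref{l:charge}, $Q_\ell(E(A,I))\le c\,Q_\ell(E(A',I_w))\le c\,W_\ell(A',n)$ for every $I\in\mI$ and every $\ell\in\mL$. So $A$ is LoR-optimal.
\end{proof}

\section{General models for algorithms with memory}

Theorem~\ref{t:main} is now proved. This section examines how much of it extends to machines that remember more than the last access.

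\subsection{The general LoR model}

In~\cite[\S4.1]{AIJKS}, a locality function has the form $\ell(d,\delta)=\max(f(d),g(\delta))$. Here $f$ is non-negative, non-decreasing and concave, $g$ equals $0$ up to some threshold and $1$ beyond it, and $f\ge g$. Access $i$ happens at time $t_i$, the total cost of the earlier accesses. Its own cost is $\max(\lambda_i+\rho_i-1,0)$, where
\[
\lambda_i=\min_{k<i,\ e_k\le e_i}\ell(e_i-e_k,\,t_i-t_k),\qquad
\rho_i=\min_{k<i,\ e_k\ge e_i}\ell(e_k-e_i,\,t_i-t_k).
\]
As in~\cite{AIJKS}, a side with no earlier access contributes $1$.

The two theorems of~\cite[\S4.3]{AIJKS} concern $B$-stable problems. The first equates optimality for all these functions with optimality for all LRU caches of size $M\ge B^2$. The second does the same for ideal caches, provided the algorithm is \emph{memory-smooth}, meaning that scaling $M$ by a constant does not change its cost asymptotically. Both are contradicted by the following.

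\begin{theorem}\label{t:false}
The scan for parity is memory-smooth and optimal for all LRU and ideal caches, but it is not optimal in the general LoR model.
\end{theorem}

\begin{proof}
The scan's cache cost is optimal by Section~\ref{s:stable}, and it does not depend on $M$. LoR-optimality requires one constant for all functions and all large $n$, so we may choose the function after $n$. Take $f(d)=\min\bigl(1,\sqrt{d/(4n)}\bigr)$ and give $g$ the threshold $4n$. Then $f\ge g$, and no access costs more than $1$.

In the scan, each access $i\ge1$ has $\rho_i=1$ and $\lambda_i\ge f(1)$. The total cost is at least $nf(1)=\sqrt n/2$.

Now use the order $0,n,1,2,\dots,n-1$. The first two accesses cost at most $2$ together. By induction, every later access happens at time at most $2$ and is free, because the addresses $0$ and $n$ give $\lambda_i,\rho_i\le f(n)=1/2$. The total cost is at most $2$.
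\end{proof}

\subsection{A model in which the equivalence holds}

Fix $m\ge1$. Let $S_i$ consist of the $m$ distinct addresses most recently visited before access $i$, or all of them if there are fewer. Define $R_B(E)$ as the expected number of accesses $i\ge1$ whose block contains no address of $S_i$. The number of blocks held varies, so this is not an LRU cache of fixed size.

Define $R_\ell(E)$ by charging $\ell(a)+\ell(b)-\ell(a+b)$ for access $i\ge1$, where $a$ and $b$ are the distances from $e_i$ to the nearest addresses of $S_i$ on its two sides. If only one side has an address, at distance $a$, the charge is $\ell(a)$. If $e_i\in S_i$, it is $0$. For $m=1$ these costs are $Q_B$ and $Q_\ell$.

\begin{theorem}\label{t:memory}
For every $m$, Theorem~\ref{t:main} holds when optimality and stability are defined by $R_B$ and $R_\ell$.
\end{theorem}

\begin{proof}
Let $\sigma(S)$ be the sequence that visits a set $S$ in increasing order. For $x=\ell$ or $x=B$, access $i$ contributes
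\[
Q_x(\sigma(S_i\cup\{e_i\}))-Q_x(\sigma(S_i))
\]
to $R_x(E)$. For $\ell$ this is the definition. For $B$ it holds because, for each shift, the number of misses of $\sigma(S)$ is one less than the number of blocks meeting $S$. Summing over $i$ gives $R_x(E)=Q_x(E^+)-Q_x(E^-)$, for multisets of jumps $E^+$ and $E^-$ that do not depend on $x$. In particular $R_{\ell_B}=R_B$.

Write $+$ for multiset union and $cF$ for $c$ copies of $F$. The inequality $R_x(E)\le c\,R_x(F)$ then reads
\[
Q_x(E^++cF^-)\le Q_x(E^-+cF^+).
\]
By Lemma~\ref{l:charge} with constant $1$, if this holds for every $B$ then it holds for every $\ell$. These are the only two facts about the costs used in the proof of Theorem~\ref{t:main}.
\end{proof}

\section{Conclusion}

Block sizes and locality functions both measure the ranked unit steps of an execution. A block size counts the low ranks, and a locality function makes the low ranks the expensive ones. The memoryless theorem follows by sorting. We leave open whether some natural locality model with memory has the same optimal algorithms as LRU caches.

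\appendix
\section{Necessity of the conventions}\label{s:need}

This appendix justifies the three conventions of Section~\ref{s:smooth}. The proof of Theorem~\ref{t:main} does not use it.

\para{Random alignment.}
Fix the shift $s=0$. By Section~\ref{s:stable}, parity is still $B$-stable, and its optimal cost is $\lfloor n/B\rfloor$.

\begin{lemma}
With the shift fixed at $0$, parity has a CO-optimal algorithm that is not LoR-optimal, and an LoR-optimal algorithm that is not CO-optimal.
\end{lemma}

\begin{proof}
The first algorithm makes $\lfloor n/2^j\rfloor$ round trips from $0$ to $2^j$ for each $j\ge0$ with $2^j\le n$, and then scans. If $B>n$, it never misses. If $B\le n$, the round trips add at most
\[
\sum_{j:\,2^j\ge B}2n/2^j\le 4n/B\le 8\lfloor n/B\rfloor
\]
misses. So it is CO-optimal. For $\ell(d)=d$, each $j$ adds $2^{j+1}\lfloor n/2^j\rfloor\ge n$ to its cost. The total exceeds $n\log_2 n$, while the scan costs $n$.

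The second algorithm scans and then makes $n$ round trips from $n$ to $n-1$. Its LoR cost is $3n\,\ell(1)$. Every algorithm makes at least $n$ jumps of positive length and so pays at least $n\,\ell(1)$. Hence this one is LoR-optimal. For $B=n$ it misses $2n+1$ times, while the scan misses once.
\end{proof}

\para{Free repetitions.}
Follow the scan by $n^2$ further accesses to address $n$. This adds no misses, so the algorithm is still CO-optimal. If repetitions were charged $\ell(0)$, the function $\ell\equiv1$ would give it cost $n^2+n$, against $n$ for the scan.

\para{Uniform stability.}
Call $P$ \emph{weakly stable} if Definition~\ref{d:stable} holds with $c$ and $n_0$ depending on $A'$. Under this hypothesis the proof of Theorem~\ref{t:main} applies unchanged, and gives LoR-optimality with constants depending on $A'$.

If an algorithm may be chosen separately for each input size, weak stability implies stability, so the constants are uniform after all. Indeed, if stability fails, there are sizes $n_1<n_2<\cdots$ and algorithms $A_k$ such that no instance of size $n_k$ serves as $I_w$ for $A_k$ with $c=k$. An algorithm that runs $A_k$ at size $n_k$, for every $k$, then violates weak stability.

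For a prescribed class of algorithms, as in the appendix of~\cite{AIJKS}, weak stability need not give uniform constants. Let the instances of size $n$ be $1,\dots,n$. For $1\le j\le n$, let $X_j$ consist of $2^{n-j}$ round trips from $0$ to $4^j$. Let the class be $A_1,A_2,\dots$, where $A_k$ on instance $i$ performs those $X_j$ with $j\equiv i\pmod k$. We have
\[
B\cdot Q_B(X_j)=2^{n+1}\min(2^j,\,B2^{-j}).
\]
These numbers form two geometric progressions, so their sum is at most four times their maximum. Every $A_k$ performs the maximizing $X_j$ on some instance, so $A_1$ is CO-optimal. Consecutive terms differ by a factor of at most two, and on every instance $A_k$ performs some $X_j$ whose index is within $k$ of the maximizer. So the problem is weakly stable, with $c=2^{k+2}$ for $A_k$. But for $\ell(d)=\sqrt d$ all the $X_j$ cost the same. Thus $W_\ell(A_1,n)=n\,W_\ell(A_n,n)$, and $A_1$ is not LoR-optimal.

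\end{document}
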